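\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tl}{\underline{\tau}}
\newcommand{\tu}{\overline{\tau}}
\newcommand{\Nt}{\widetilde{N}}

\title{The Last Call: Optimal Commitment Against Fake News}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal waits for news before making an irreversible decision, and a biased agent may be able to forge that news. Boleslavsky (2023) analyzed this game without commitment and asked what happens when the principal can commit to her entire strategy. This paper answers the question, allowing a bias of any size, inconclusive evidence, and delayed decisions. Every optimal commitment is built from secret random termination, a falling standard of proof, and a lottery between a fast and a slow track. Forgery succeeds on at most one date, known in advance. Without delay, a principal who benefits from search always tolerates it. In the original game the optimum is unique and explicit whenever search is beneficial, and its form changes at a threshold that depends on neither discounting nor the speed of news. Below the threshold, commitment raises the forger's rent above its level in the equilibrium with beneficial search.
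\end{abstract}

\section{Introduction}

A regulator is waiting for a study that will show whether a new device works. The manufacturer would not want to sell a useless device, but it is readier than the regulator to proceed on present evidence, and some manufacturers can forge a study. The regulator can publish a procedure in advance and be held to it. She can close files at random, change her evidentiary standard as a file ages, reject some favorable studies, or make their authors wait. Which procedure should she choose? Will it prevent forgery, and what will the ability to forge be worth?

Boleslavsky (2023) introduced a model of this conflict. In its equilibrium with beneficial search, the agent forges early to preempt termination, and the principal terminates early because she expects forgery. That paper studies three particular remedies and leaves the full commitment problem open. The problem is not a standard delegation problem. One rule must serve both a type who can forge and a type who cannot, so forgery cannot be assumed away, and the rule must discourage the forger from moving either earlier or later than intended.

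We solve the problem in a more general environment. Evidence may have any distribution, the agent may choose the content of his forgery, and the principal may be allowed to postpone a decision after news arrives. We also drop the assumption that the agent prefers a longer search than the principal.

Theorem \ref{main} describes every optimal commitment. The principal starts with her first-best standard of proof and lowers it continuously. She may terminate the search at a secretly drawn date. When the agent's stake in waiting is too small to keep him honest, she sends some arrivals to a slow track on which a forgery gains him nothing. If delay is allowed, a single waiting time suffices for this track, whatever the date and the evidence. Finally, there is at most one \emph{last call}: a date at which the forger acts and the principal approves for sure, although she knows that the news is false.

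Whether there is a last call depends on delay. If the principal must act when news arrives, every optimal search ends with one. If she can delay and the agent's gain from forging is small, she deters forgery completely (Proposition \ref{deter}).

Propositions \ref{closed} and \ref{skep} compute the optimum. In the original game, when manipulation is not too likely, the principal follows all news and, after a soft deadline, terminates at the same hazard rate as in equilibrium. Both the soft and the hard deadline move later. Above an explicit threshold probability of manipulation, a new phase appears in which she never terminates but rejects some favorable news.

Below that threshold, both players are strictly better off than in the equilibrium with beneficial search. The three remedies of Boleslavsky (2023) are strictly suboptimal. The share of the equilibrium loss that commitment recovers tends to zero as manipulation becomes rare, and to one as the agent's gain from forging vanishes (Proposition \ref{rents}).

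\medskip
\noindent\textbf{Related Literature.} The model, and the termination rate that keeps a forger indifferent under conclusive news, are due to Boleslavsky (2023). Boleslavsky and Taylor (2024) study fraud driven by impatience. The closest commitment analysis is Escobar and Zhang (2021), who use deadlines and delayed investment to elicit a biased agent's private learning. The idea of delaying a favorable decision to discourage a false claim appears there. Their agent can always misreport, whereas ours can do so only with some probability. Guo (2016) and Madsen (2022) study related problems of dynamic delegation and deadlines.

Other ingredients also have precedents. Green and Taylor (2016) use random termination after a soft deadline to screen self-reported progress, and Li (2026) studies findings that can be faked or concealed. Both allow transfers. In McClellan (2022) an approval threshold falls to keep an agent from quitting; here it falls to keep him from forging. Perez-Richet and Skreta (2022) show that an optimal static test can induce falsification. Our proofs treat accumulated multipliers as a Pareto weight, as in Marcet and Marimon (2019).

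\section{Model}

A principal (she) chooses once, at a time of her choosing, between a safe and a risky action. The risky action, which we call \emph{approval}, pays $\omega\in\{0,1\}$ to her and to an agent (he). The safe action pays her $\theta$ and him $\beta$. The common prior is $\mu=\Pr(\omega=1)$, with $0<\beta<\mu<\theta<1$. Both discount at rate $\rho>0$.

News arrives at most once. The date of real news has distribution $G$, whose hazard rate $H$ is finite, positive, continuous and strictly decreasing on $[0,\infty)$. Its content is a posterior belief $p$ with distribution $\Pi$ and mean $\mu$. The pair $(\omega,p)$, the date of real news and the agent's type are independent. With probability $1-\sigma$ the agent is \emph{normal} and does nothing. With probability $\sigma\in(0,1)$ he is \emph{manipulative}: before real news arrives, he can forge an arrival with any content in a Borel set $\mathcal P\subseteq[0,1]$ that contains $\Pi$-almost every $p>\beta$. A forgery looks real and preempts real news. ``The agent'' refers to this type. Boleslavsky (2023) studies \emph{conclusive news}, where $p\in\{0,1\}$ and $\mathcal P=\{1\}$.

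\medskip
\noindent\textbf{Commitment.} A \emph{plan} specifies a date $d\in[0,\infty]$ and a default action, taken at $d$ if no news has arrived at or before $d$. For each arrival $(t,p)$ with $t\le d$, it specifies an action and the date on which it is taken. \emph{Without delay} that date must be $t$. \emph{With delay} it may be any date in $[t,\infty]$. The first regime contains all strategies considered by Boleslavsky (2023).

A \emph{commitment} is a jointly measurable lottery over plans. The agent knows the lottery but not its realization. He chooses a date and content for his forgery, or never forges. The principal selects a commitment and a best response to maximize her payoff. Her control over ties is inessential: the appendix shows that the optimal payoff can be approached without it. Search is \emph{beneficial} if her optimal payoff exceeds $\theta$.

\medskip
\noindent\textbf{First-Best Benchmarks.} Let $\delta=0$ without delay and $\delta=\beta/\mu$ with delay. Write
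\begin{gather*}
b=\mu-\beta,\qquad c=\theta-\mu,\qquad D(t)=e^{-\rho t}(1-G(t)),\\
\Gamma(s)=\E(p-s)^+,\qquad \Gamma_0(s)=\E(\delta p-s)^+ .
\end{gather*}
We assume throughout that
\[
H(0)\Gamma(\theta)>\rho\theta\qquad\text{and}\qquad H(\infty)\Gamma(\mu)<\rho\mu .
\]
The first inequality makes real news worth waiting for. The second bounds the length of search. It is somewhat stronger than the corresponding assumption in Boleslavsky (2023), and it holds whenever real news may never arrive. For $s\in[\mu,\theta]$ define the strictly decreasing function $\tau(s)$ by $H(\tau(s))\Gamma(s)=\rho s$. The principal's first-best deadline is $\tau_P=\tau(\theta)$. Put $\tu=\tau(\mu)$.

The principal \emph{trusts} an arrival if she acts at once and approves exactly when $p>\theta$. The players' flow gains from a trusting search, relative to the safe action, are
\[
A(t)=H(t)\Gamma(\theta)-\rho\theta,\qquad B(t)=H(t)\E[(p-\beta)\ind_{p>\theta}]-\rho\beta>A(t).
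\]
Let
\[
h(t)=\frac{B(t)}{b}-\rho-H(t)=\frac{H(t)\E[(\beta-p)\ind_{p\le\theta}]-\rho\mu}{b}.
\]
A trusting search that ends at $t$ with a player's preferred default gives that player
\[
u_P(t)=\theta+\int_0^tDA,\qquad u_A(t)=\beta+\int_0^tDB+bD(t)=\mu+\int_0^tbDh .
\]
Let $\tau_A=\inf\{t:h(t)\le0\}$. Then $h>0$ before $\tau_A$ and $h<0$ after it. We allow either ordering of $\tau_A$ and $\tau_P$, and set $\tl=\min\{\tau_A,\tau_P\}$. Finally, let
\[
\kappa=\frac{\sigma c}{b},\qquad s_\sigma=\frac{\theta+\kappa\beta}{1+\kappa}\in(\mu,\theta),\qquad \tau_\sigma=\tau(s_\sigma)\in(\tau_P,\tu).
\]
Tolerating a forgery gives the agent $b$ and costs the principal $\sigma c$, so $\kappa$ is the price of paying him in this way.

\section{Optimal Commitment}

\subsection{Preliminaries}

\paragraph{Schedules.} We first pose a linear program. A \emph{schedule} includes a measure $n$ on $[0,\infty]$ and a measure $m$ on $[0,\infty)$, of total mass one. They describe terminations with the safe action and last calls, respectively. Let $x(t)=(n+m)([t,\infty])$. A schedule also includes measurable functions $y(t)$, $r(t,p)$, $q(t,p)\ge0$ with
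\begin{equation}\label{feas}
y\le x,\qquad r+q\le x\ \text{ (with equality without delay)},\qquad \mu r+\beta q\le\beta x+by .
\end{equation}
Here $r$ and $q$ are the probabilities, discounted to $t$, that the search is still running and that the arrival $(t,p)$ leads to the risky and the safe action. The quantity $by$ bounds the gain from forging.

\paragraph{Payoffs.} Let $v=\E[pr+\theta q]-\theta x$ and $u=\E[pr+\beta q]-\beta x$. An unanswered last call reveals the normal type, and first-best search is then worth $\Nt(t)=\int_t^\infty DA^+$. Put $N=\min\{\Nt,bD\}$; the cap turns out not to bind at the optimum. The players' gains from date $t$ on are
\begin{align*}
V(t)&=\int_t^\infty D(Hv-\rho\theta x)+\int_{[t,\infty)}\big((1-\sigma)N-\sigma cD\big)\,dm,\\
R(t)&=\int_t^\infty D(Hu-\rho\beta x)+\int_{[t,\infty)}bD\,dm .
\end{align*}
A schedule is \emph{incentive compatible} (IC) if $bDy\le R$ almost everywhere. Let $V^*$ be the supremum of $V(0)$ over IC schedules.

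This program allows random last calls. However, it seems to omit commitments that continue the search after rejecting a forgery. The next lemma shows that nothing is lost.

\begin{lemma}\label{red}(Reduction).
\begin{enumerate}
\item[(i)] No commitment and best response give the principal more than $\theta+V^*$.
\item[(ii)] Let an IC schedule be supported on $[0,T]$. Suppose that $m=0$, or that $m$ is a point mass at $T\ge\tl$ and $n\{T\}=0$. Then a commitment implements it, with payoffs $\theta+V(0)$ and $\beta+R(0)$.
\end{enumerate}
\end{lemma}

\paragraph{Two tracks.} Fix a standard of proof $s$. The \emph{fast track} approves at once if $p>s$. The \emph{slow track} approves if $\delta p>s$, after a wait of $\rho^{-1}\ln(\mu/\beta)$. In all other cases both tracks take the safe action at once. Without delay, the slow track rejects everything. In either regime, a forgery on the slow track pays the agent exactly $\beta$.

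\paragraph{Weights.} The appendix shows that it suffices to consider schedules supported on $[0,\tu+1]$. A \emph{weight} is a nondecreasing Lipschitz function $k$ on this interval with $k(0)=0$. It defines a standard $s=(\theta+k\beta)/(1+k)$ and the functions
\begin{gather*}
J(t,k)=(1+k)\big(H(t)\Gamma(s)-\rho s\big),\qquad J_0(t,k)=(1+k)\big(H(t)\Gamma_0(s)-\rho s\big)<J(t,k),\\
F=\max\{J-bk',J_0\},\qquad \Omega=bD(k-\kappa)+(1-\sigma)N,\\
C(t)=\int_0^tDF,\qquad X=C+\Omega .
\end{gather*}
Thus $C(t)$ and $X(t)$ are the weighted values of terminating at $t$ and of a last call at $t$. Let $\Lambda(k)=\max_t\max\{C(t),X(t)\}$. A weight is a \emph{certificate} if $\Lambda(k)=V^*$.

\begin{lemma}\label{dual}(Duality). Every weight has $\Lambda(k)\ge V^*$. An optimal schedule and a certificate exist. An IC schedule is optimal and $k$ is a certificate if and only if:
\begin{enumerate}
\item[(a)] almost everywhere, $y=x$ if $J-bk'>J_0$ and $y=0$ if $J-bk'<J_0$, and $(r,q)$ puts mass $y$ on the fast track and $x-y$ on the slow track, with standard $s(t)$;\footnote{When $p=s(t)$ or $\delta p=s(t)$, any maximizer of $pr+s(t)q$ subject to \eqref{feas} may be used. We call these cases ties.}
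\item[(b)] $bDy=R$ almost everywhere on $\{k'>0\}$;
\item[(c)] $n$ is concentrated on $\{C=\Lambda(k)\}$ and $m$ on $\{X=\Lambda(k)\}$.
\end{enumerate}
\end{lemma}

\subsection{The Structure of Optimal Commitment}

A \emph{two-track policy} has a date $T$, a secretly drawn date of termination with the safe action, a standard $s(t)$, and a probability $a(t)$. An arrival at $t<T$ goes to the fast track with probability $a(t)$ and to the slow track otherwise. Either termination occurs by $T$ for sure, or the policy has a \emph{last call}. In the latter case the search survives to $T$ with positive probability. The principal then trusts arrivals in $[T,\max\{T,\tau_P\}]$ and takes the safe action if none comes.

Statements about the form or uniqueness of optimal commitments concern discounted outcomes. They disregard null events and ties in the response to news.

\begin{theorem}\label{main}(Optimal Commitment). An optimal commitment exists, and it gives the principal $\theta+V^*$. If search is beneficial, every optimal commitment is a two-track policy with $0<T\le\tu$ and the following properties.
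\begin{enumerate}
\item[(i)] Either there is no last call and no forgery is ever approved, or the agent forges at $T$ and is approved at once for sure. All optimal commitments with a last call have the same $T$.
\item[(ii)] The standard is Lipschitz, $s(0)=\theta>s(T)>\beta$, and almost everywhere
\begin{equation}\label{speed}
0\le -s'\le (s-\beta)H\,\frac{\Gamma(s)-\Gamma_0(s)}{b}.
\end{equation}
\item[(iii)] Let $\beta+b\alpha(t)$ be the agent's continuation payoff if the search is running at $t<T$. Then $\alpha>0$ and $a=\min\{1,\alpha\}$. The lower bound in \eqref{speed} is attained where $\alpha>1$, and the upper bound where $\alpha<1$.
\item[(iv)] Termination occurs only while $s(t)\ge s_\sigma$. A last call requires $s(T)\le s_\sigma$.
\end{enumerate}
\end{theorem}

Leniency at a late date rewards the agent for not forging at every earlier date. This is why the standard falls. Random termination makes an early forgery more attractive than a late one, but it also lowers the probability that the principal must honor the last call. She uses it only while the weight on the agent is at most the price $\kappa$.

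The following condition always holds without delay:
\begin{equation}\label{slow}
H(0)\Gamma_0(s_\sigma)\le\rho s_\sigma .
\end{equation}

\begin{prop}\label{deter}(Deterrence). Suppose that search is beneficial.
\begin{enumerate}
\item[(i)] Under \eqref{slow}, every optimal commitment has a last call.
\item[(ii)] With delay, if $\kappa>G(\tu)/(1-G(\tu))$, no optimal commitment has a last call.
\end{enumerate}
\end{prop}

Part (ii) applies when $\beta$ is close to $\mu$. Search is then beneficial, because the slow track alone yields a gain once $H(0)\Gamma_0(\theta)>\rho\theta$.

\subsection{Commitment Without Skepticism}

When $\tau_\sigma\le\tau_A$, the optimum comes from one differential equation. Solve
\begin{equation}\label{ode}
b\,s'=-(s-\beta)\big(H\Gamma(s)-\rho s\big),\qquad s(\tau_\sigma)=s_\sigma,
\end{equation}
backward in time until $s$ reaches $\theta$ or $t$ reaches $0$. Call that date $\tau_0$.

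\begin{prop}\label{closed}(Closed Form). Suppose that $\tau_\sigma\le\tau_A$ and that $H(t)\Gamma_0(s(t))<\rho s(t)$ on $(\tau_0,\tau_\sigma)$. Search is beneficial if and only if $\tau_0>0$. In that case $\tau_0<\tau_P$, and the unique optimal commitment is as follows.
\begin{enumerate}
\item[(i)] Before $\tau_0$ the principal trusts news and does not terminate.
\item[(ii)] On $(\tau_0,\tau_\sigma)$ she uses the fast track with the strictly decreasing standard \eqref{ode}, and terminates at hazard rate
\[
\eta(t)=\big(H(t)\E[(\beta-p)\ind_{p\le s(t)}]-\rho\mu\big)/b .
\]
\item[(iii)] There is a last call at $\tau_\sigma$.
\end{enumerate}
The payoffs are $u_P(\tau_0)$ and $u_A(\tau_0)$. The second hypothesis follows from the first under \eqref{slow}. If $\tau_P<\tau_A$, both hold for all small $\sigma$, with or without delay.
\end{prop}

With conclusive news, $\eta=h$ and \eqref{ode} becomes $bk'=A+kB$. A positive $\tau_0$ is therefore the root in $(0,\tau_P)$ of
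\[
\int_{\tau_0}^{\tau_\sigma}A(t)\exp\Big(\int_t^{\tau_\sigma}B/b\Big)dt=\sigma c .
\]
Moreover, $\tau_\sigma\le\tau_A$ is equivalent to $s_\sigma/(1-s_\sigma)\ge\mu^2/(\beta(1-\mu))$, that is, to
\[
\sigma\le\sigma^*\equiv\frac{\theta\beta(1-\mu)-\mu^2(1-\theta)}{(\theta-\mu)(\mu+\beta-\mu\beta)} .
\]
The threshold $\sigma^*$ is less than one and does not depend on $G$ or $\rho$. It is positive exactly when $\tau_P<\tau_A$.

\subsection{Commitment With Skepticism}

When $\sigma>\sigma^*$, the principal wants the agent to wait past $\tau_A$. He will do so only if a forgery is more likely to reach the fast track later.

\begin{prop}\label{skep}(The Skeptical Phase). Suppose that news is conclusive, \eqref{slow} holds, $\sigma>\sigma^*$, and search is beneficial. Every optimal commitment has dates $0\le\tau_0\le\tau_1\le\tau_A<T<\tau_\sigma$, with $\tau_0<\tau_P$, such that:
\begin{enumerate}
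\item[(i)] before $\tau_0$ the principal trusts news and does not terminate;
\item[(ii)] on $(\tau_0,\tau_1)$ she trusts news and terminates at hazard rate $h$;
\item[(iii)] on $(\tau_1,T)$ she does not terminate, $0<a(t)<1$, and $a(t)\to1$ as $t\to T$;
\item[(iv)] there is a last call at $T$.
\end{enumerate}
If $\tau_0<\tau_1$, the payoffs are $u_P(\tau_0)$ and $u_A(\tau_0)$. Without delay, the optimum is unique and is given by the formulas below.
\end{prop}

Let $\gamma=\mu(1-\beta)/b$ and $w=D(1-G)^{-\gamma}$. For $T\in(\tau_A,\tau_\sigma)$ define
\begin{gather*}
a_T(t)=1+\frac1{w(t)}\int_t^Twh,\qquad \tau_1(T)=\min\{t\ge0:a_T(t)\le1\},\\
K_T=\frac{A(T)-(1-\sigma)A(T)^++\sigma c(\rho+H(T))}{-bh(T)},\\
1-\theta+(1-\beta)k_T(t)=\big(1-\theta+(1-\beta)K_T\big)\Big(\frac{1-G(T)}{1-G(t)}\Big)^{\gamma},\\
W(T)=bD(T)(K_T-\kappa)+(1-\sigma)N(T)-\rho\int_{\tau_1(T)}^TD(\theta+\beta k_T).
\end{gather*}
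The last call is at the unique $T$ such that
\begin{equation}\label{root}
\min\{k_T(\tau_1(T)),\,W(T)\}=0\qquad\text{and}\qquad a_T\ge0\text{ on }[\tau_1(T),T].
\end{equation}
Then $\tau_1=\tau_1(T)$ and $a=a_T$ on $(\tau_1,T)$. The date $\tau_0$ is the unique point of $[0,\min\{\tau_1,\tau_P\}]$ with
\begin{equation}\label{soft}
\int_{\tau_0}^{\tau_1}A(t)\exp\Big(\int_t^{\tau_1}B/b\Big)dt=b\,k_T(\tau_1).
\end{equation}
If these equations have no solution, or the policy they define yields at most $\theta$, it is optimal to take the safe action immediately.

\section{Rents and Remedies}

Let news be conclusive and $\tau_P<\tau_A$. Proposition 2 of Boleslavsky (2023) states that an equilibrium with beneficial search exists if and only if some $\tau_M\in(0,\tau_P)$ solves
\begin{equation}\label{eqm}
\int_{\tau_M}^{\tau_P}A=-c\ln(1-\sigma).
\end{equation}
In it, the principal trusts all news, terminates at hazard rate $h$ on $(\tau_M,\tau_P)$, and stops at $\tau_P$. The agent's forging date has an atomless distribution on $[\tau_M,\tau_P]$. The payoffs are $u_P(\tau_M)$ and $u_A(\tau_M)$.

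That paper's remedies are \emph{naive search} (trust until $\tau_P$, then safe), \emph{delegation to the agent} (trust until $\tau_A$, then risky), and \emph{delegation to an intermediary} (play of this equilibrium for a different $\theta$). The principal's \emph{loss} is $u_P(\tau_P)$ minus her payoff.

\begin{prop}\label{rents}(The Value of Commitment). Let news be conclusive, $\tau_P<\tau_A$, and $\tau_M>0$.
\begin{enumerate}
\item[(i)] The equilibrium and the three remedies each give the principal strictly less than optimal commitment.
\item[(ii)] Suppose that \eqref{slow} holds and the optimum has a phase of random termination, as it does when $\sigma\le\sigma^*$. Then $\tau_M<\tau_0<\tau_P$. The agent's payoff is strictly higher than in equilibrium and strictly lower than under naive search.
\item[(iii)] As $\sigma\to0$, the loss is $\sigma cD(\tau_P)(1+o(1))$ both in equilibrium and under optimal commitment.
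\item[(iv)] As $\beta\uparrow\mu$, the loss under optimal commitment tends to zero, while the equilibrium loss does not change.
\end{enumerate}
Parts (i), (iii) and (iv) hold with or without delay.
\end{prop}

\section{Conclusion}

A principal who can commit manages forgery by controlling its timing. She pays the forger to wait, with a falling standard of proof and, unless delay is an effective deterrent, with a last call. In the original game, whenever she uses random termination, each player's payoff is that of a first-best search cut short at the soft deadline.

Theorem \ref{main} and Lemma \ref{dual} cover the whole model. Outside the hypotheses of Propositions \ref{closed} and \ref{skep}, they characterize the optimum but do not give a closed form. We have kept the original game's single arrival and its absence of transfers and of reports about the agent's type. Menus that invite the agent to confess his ability, and repeated interaction, remain open.

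\section{Appendix}

\subsection{Lemmas}

To \emph{close from $t$} is to trust until $z=\max\{t,\tl\}$ and then make a last call. Per unit of mass, this gives the agent
\[
Q(t)=\int_t^zDB+bD(z)=bD(t)+\int_t^zbDh\ge bD(t).
\]
Closing is therefore IC.

\begin{lemma}\label{close} The ratio $\lambda=\Nt/Q$ is nonincreasing on $[0,\tau_P]$, with values in $[0,1)$. Hence $N=\Nt$ on a neighborhood of $[\tl,\infty)$. Closing from $t$ gives the principal at least $(1-\sigma)\Nt(t)-\kappa bD(t)$ per unit of mass, and strictly more if $t<\tl$.
\end{lemma}

\begin{proof}
On $[0,\tau_P)$ we have $-Q'=D\max\{B,(\rho+H)b\}$ and $-\Nt'=DA$. Let $\zeta=\Nt'/Q'\in(0,1)$. Both $A/(\rho+H)$ and $A/B$ increase with $H$, the latter because $\theta\E[(p-\beta)\ind_{p>\theta}]>\beta\Gamma(\theta)$. So $\zeta$ is nonincreasing in $t$, and $\Nt(t)=\int_t^{\tau_P}\zeta(-Q')\le\zeta(t)Q(t)$. Thus $\lambda\le\zeta<1$ and $\lambda'=(-Q')(\lambda-\zeta)/Q\le0$. Since $Q=bD$ on $[\tl,\infty)$, we have $\Nt<bD$ there. Finally, closing yields
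\[
\int_t^zDA+(1-\sigma)\Nt(z)-\sigma cD(z)=(1-\sigma)\Nt(t)-\kappa bD(t)+\sigma\int_t^zD\big(A+c(\rho+H)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{trim} Suppose that a schedule satisfies $bDy\le R^+$ almost everywhere. Then an IC schedule supported on $[0,\tu]$ has at least the same $V(0)$. In an optimal schedule, $T=\sup\operatorname{supp}(n+m)$ is at most $\tu$, $R>0$ on $[0,T)$, and $m([0,\tl))=0$.
\end{lemma}

\begin{proof}
We apply three operations in turn. Each strictly raises $V(0)$ if it moves positive mass, which proves both statements.

\textit{Cutting.} Since $u\ge v$ and $N\le bD$, we have $R(t)-V(t)\ge\rho(\theta-\beta)\int_t^\infty Dx$. If $R>0$ everywhere, the schedule is already IC. Otherwise let $t_0=\inf\{t:R(t)\le0\}$. As $R$ jumps only downward, $R(t_0+)\le0$. Replace all mass after $t_0$ by termination at $t_0$. This raises $R$ on $[0,t_0]$ by $-R(t_0+)$, so the result is IC. It raises $V(0)$ by $-V(t_0+)\ge\rho(\theta-\beta)\int_{t_0}^\infty Dx$.

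\textit{Postponing.} Replace each last call at $t<\tl$ by closing from $t$. This preserves IC because $Q\ge bD$, and it raises $V(0)$ by Lemma \ref{close}.

\textit{Truncating.} We have $u\le x\Gamma(\beta)$ and $\Gamma(\beta)-b=\E(\beta-p)^+\le\Gamma(\mu)$. So $Hu-\rho\beta x\le(\rho+H)bx$ after $\tu$. Integration gives $0\le R(\tu+)\le bD(\tu)x(\tu+)$. Also $N=0$ after $\tu$, so
\[
V(\tu+)+\kappa R(\tu+)\le\int_{\tu}^\infty D(t)x(t)J(t,\kappa)\,dt,
\]
which is negative if $x(\tu+)>0$. Replace the mass after $\tu$ by a last call at $\tu$ of mass $R(\tu+)/(bD(\tu))$, terminating the rest at $\tu$. This leaves $R$ unchanged on $[0,\tu]$ and replaces $V(\tu+)$ by $-\kappa R(\tu+)$.
\end{proof}

\subsection{Proof of Lemma \ref{red}}

\textit{Step 1: Payoffs.} A commitment induces $x(t)=\Pr(d\ge t)$ and functions $r,q$ satisfying the middle condition in \eqref{feas}. Let $\ell$ be the distribution of $d$ restricted to the event that $d<\infty$ and the default is risky. For an interval $I$ put
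\[
V_I=\int_ID(Hv-\rho\theta x)-c\int_ID\,d\ell,\qquad U_I=\int_ID(Hu-\rho\beta x)+b\int_ID\,d\ell .
\]
Then $V_I\le U_I$, strictly if $\int_Ix>0$ or $\ell(I)>0$. Also $V_{[t,\infty)}\le x(t)\Nt(t)$.

Let $f=\mu r+\beta q-\beta x\le bx$ and $g=\mu r+\theta q-\theta x\le f$. Integration by parts shows that forging $(t,p)$ gives the agent $\beta+U_{[0,t)}+D(t)f(t,p)$. Never forging gives him $\beta+U_{[0,\infty)}$.

Suppose that his best response is $(t^*,p^*)$ with $t^*<\infty$. Put $R_0=D(t^*)f(t^*,p^*)$ and $Z=V_{[t^*,\infty)}$. The principal receives $\theta+V_{[0,t^*)}+P$, where $P=(1-\sigma)Z+\sigma D(t^*)g(t^*,p^*)$. Since $g\le f$ and $bg+cf=\mu(\theta-\beta)(r+q-x)\le0$,
\begin{equation}\label{tail}
P\le(1-\sigma)Z-\kappa R_0^+ .
\end{equation}
Equality requires $r+q=x$ at $(t^*,p^*)$, and then $R_0=bD(t^*)r(t^*,p^*)$.

We now replace the commitment from $t^*$ on by a schedule with $R(t^*)=R_0^+$ and $V(t^*)\ge P$. Wherever the commitment is retained, its risky defaults are counted as last calls. This preserves the agent's gain and raises the principal's, strictly if there are any.

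\textit{Step 2: The case $Z\le0$.} Make a last call of mass $R_0^+/(bD(t^*))$ at $t^*$ and terminate the rest. Then $V(t^*)\ge-\kappa R_0^+\ge P$.

\textit{Step 3: The case $Z>0$.} Now $t^*<\tau_P$. Let $L(t)=R_0-U_{[t^*,t)}$. Since $(t^*,p^*)$ is a best response,
\[
L(t)\ge U_{[t,\infty)}\ge V_{[t,\infty)}\quad\text{and}\quad L(t)\ge D(t)f(t,p)\qquad(t\ge t^*,\ p\in\mathcal P).
\]
In particular $0<R_0\le x(t^*)Q(t^*)$. Define
\[
t'=\inf\{t\ge t^*:V_{[t,\infty)}\le\lambda(t)L(t)\}\le\tau_P .
\]
The defining inequality holds at $t'$, because $V_{[t,\infty)}-\lambda(t)L(t)$ is at most its right limit. It also holds whenever $L\le0$ or $L\ge xQ$. Hence $0<L<xQ$ on $[t^*,t')$, and left-continuity gives $0\le L(t')\le x(t')Q(t')$.

Retain the commitment on $I=[t^*,t')$. Close from $t'$ with mass $L(t')/Q(t')$ and terminate the rest at $t'$. Then $R=L$ on $[t^*,t']$. By Lemma \ref{close} and $Q\ge bD$,
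\[
V(t^*)\ge V_I+\big((1-\sigma)\lambda(t')-\kappa\big)L(t')\ge(1-\sigma)Z-\kappa R_0+\sigma V_I+\kappa U_I .
\]
If $t'=t^*$, this is at least $P$. If $t'>t^*$, then $Z>\lambda(t^*)R_0\ge\lambda(t')R_0$, while $Z-V_I\le\lambda(t')(R_0-U_I)$. So $U_I\ge V_I>\lambda(t')U_I$. This forces $U_I>0$ and $V_I>0$, and therefore $V(t^*)>P$.

\textit{Step 4: Incentives.} Retain the commitment before $t^*$, or at all dates if the agent never forges. At each retained date, $R\ge Df$ on $\mathcal P$. Set $y=\min\{x,R^+/(bD)\}$ there. For $p\notin\mathcal P$, replace the response by the immediate safe action. Almost every such $p$ is at most $\beta$, so this weakly raises $v$ and $u$. The result satisfies \eqref{feas} and $bDy\le R^+$. Lemma \ref{trim} gives (i).

\textit{Step 5: Implementation.} For (ii), draw $d$ from $n+m$ with the safe default, and realize $(r,q)/x$ by randomizing over actions and dates. IC and left-continuity give $R\ge0$. On the null set of dates where IC fails, answer all news with the safe action. Do the same at $T$ if $m=0$. If $m\ne0$ and $T$ is reached, trust on $[T,\max\{T,\tau_P\}]$ and then take the safe action.

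Forging at $t<T$ yields at most $\beta+R(0)$. If $m=0$, never forging yields exactly this. If $m\ne0$, forging some $p>\theta$ at $T$ does. A later forgery is possible only if $T<\tau_P$. Then $T\ge\tau_A$, so it is strictly worse, as is never forging. Since $N(T)=\Nt(T)$ when $m\ne0$, the principal receives $\theta+V(0)$.\qed

\subsection{Proof of Lemma \ref{dual}}

By Lemma \ref{trim}, we consider only schedules supported on $[0,\tu+1]$.

\textit{Step 1: The bound.} For a nonnegative, nondecreasing Lipschitz $k$ and any $t_0$, Fubini's theorem gives
\begin{multline}\label{lag}
V(t_0)+k(t_0)R(t_0)+\int_{t_0}^\infty(R-bDy)k'\\
=\int_{t_0}^\infty D\big[H(v+ku)-\rho(\theta+k\beta)x-bk'y\big]+\int_{[t_0,\infty)}\Omega\,dm .
\end{multline}
Note that $v+ku=(1+k)\E[pr+sq-sx]$. With delay, the pairs $(r,q)$ satisfying \eqref{feas} form a polygon with vertices $(0,0)$, $(0,x)$, $(y,x-y)$ and $(y+\delta(x-y),0)$. Without delay they form the segment joining the middle two. Checking vertices gives
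\[
\max_{r,q}\,(pr+sq-sx)=y(p-s)^++(x-y)(\delta p-s)^+ .
\]
Apart from ties, the two-track response is the only maximizer. So the bracket in \eqref{lag} is at most $y(J-bk')+(x-y)J_0\le xF$, and it equals $xF$ exactly under (a).

For a weight $k$, let $\mathcal L$ be the value of \eqref{lag} at $t_0=0$. For an IC schedule,
\[
V(0)\le\mathcal L\le\int C\,dn+\int X\,dm\le\Lambda(k).
\]
The three inequalities are equalities exactly under (b), (a) and (c), respectively. The last two hold for all schedules, and a point mass with the responses in (a) attains $\mathcal L=\Lambda(k)$. It remains to prove existence.

\textit{Step 2: Repair.} Take any schedule and $\varepsilon\in[0,1)$, and let $e=(bDy-R)^+$. We construct an IC schedule that lowers $V(0)$ by at most $M(\varepsilon+\int e)$, where $M$ depends only on the primitives.

To lower $y$ to $\tilde y\in[0,y]$ with delay, multiply $(r,q)$ by $(\beta x+b\tilde y)/(\beta x+by)$. Without delay, $r\le y$; multiply $r$ by $\tilde y/y$ and put $q=x-r$. If $y=0$, make no change. In both regimes \eqref{feas} is preserved, and $v,u$ are affine in $\tilde y$ with uniformly bounded slopes. Keep $n,m$ and set
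\[
\tilde y=(1-\varepsilon)\min\{y,\tilde R^+/(bD)\},
\]
where $\tilde R$ is the agent's gain in the modified schedule. The definition of $\tilde R$ is then a backward integral equation with a Lipschitz integrand, so it has a unique bounded solution. Moreover,
\[
0\le y-\tilde y\le\varepsilon+(e+|R-\tilde R|)/(bD).
\]
As $D$ is bounded away from zero on $[0,\tu+1]$, Gronwall's inequality bounds $\sup|R-\tilde R|$ by a constant times $\varepsilon+\int e$. The same then holds for $\int(y-\tilde y)$ and for the change in $V(0)$. Since $bD\tilde y\le\tilde R^+$, cutting as in Lemma \ref{trim} completes the construction.

\textit{Step 3: Minimax.} Give $n,m$ the topology of weak convergence and $y,r,q$ the weak$^*$ topology of $L^\infty$. Convergence of $(n,m)$ implies bounded convergence of $x$ almost everywhere, so \eqref{feas} is preserved in the limit, up to a null set on which the response can be made safe. The schedules thus form a compact convex set. So does $\{k':0\le k'\le M\}$ in the weak$^*$ topology.

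By the two sides of \eqref{lag}, $\mathcal L$ is affine and continuous in each argument. Such a function on a product of compact convex sets has a saddle point (Sion 1958). Its value is $\max\{V(0)-M\int e\}$, which equals $V^*$ by Step 2 with $\varepsilon=0$. The weight at the saddle point therefore has $\Lambda(k)=V^*$. Repairing the schedule at the saddle point gives an optimal IC schedule.\qed

\subsection{Proofs of Theorem \ref{main} and Proposition \ref{deter}}

\begin{proof}[Proof of Theorem \ref{main}]
If $V^*=0$, the immediate safe action is optimal by Lemma \ref{red}. Let $V^*>0$. Fix an optimal schedule and a certificate $k$. Let $T=\max\operatorname{supp}(n+m)\in(0,\tu]$, and put $\alpha=R/(bDx)$ wherever $x>0$. By Lemma \ref{trim}, $\alpha>0$ on $[0,T)$.

\textit{Step 1: Tracks.} The following holds almost everywhere on $[0,T)$. If $bk'>J-J_0$, then (a) and (b) give $y=0$ and $R=0$, which is impossible. So
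\begin{equation}\label{cap}
0\le bk'\le J-J_0,\qquad F=J-bk' .
\end{equation}
If $bk'<J-J_0$, then $y=x$, and IC gives $\alpha\ge1$. If $k'>0$, then $y=\alpha x$, so $\alpha\le1$. Hence $y/x=\min\{1,\alpha\}$. Also $k'=0$ where $\alpha>1$, and $F=J_0$ where $\alpha<1$. Since $s'=-(s-\beta)k'/(1+k)$, we obtain \eqref{speed} and (iii).

\textit{Step 2: There is at most one last call.} Define
\[
\psi(t,k)=J(t,k)-(\rho+H(t))b(k-\kappa)-(1-\sigma)A(t)^+ .
\]
Where $N=\Nt$ we have $X'\ge D\psi$, with equality under \eqref{cap}. Suppose that $m\ne0$. Let $T_1=\min\operatorname{supp}m\in[\tl,\tu]$ and $K=k(T_1)$. By (c), $X$ is maximal at $T_1$. Thus $\psi(T_1,K)\le0$ and $\Omega(T_1)\ge0$.

We claim that $K\ge\kappa$. If $T_1\ge\tau_P$, this follows from $\Omega(T_1)\ge0$. If $T_1<\tau_P$, note that $J(t,k)\ge A+kB$, because trust is a feasible response. Then $K<\kappa$ would give $\psi(T_1,K)\ge\sigma A+KB>0$.

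At $k=K\ge\kappa$, $\psi$ is a continuous, piecewise affine function of $H$. Each piece has an intercept of at most $-\rho(\sigma\theta+K\beta)<0$. So $\psi/H$ strictly increases with $H$, and $\psi(t,K)<0$ for all $t>T_1$.

Now \emph{freeze} $k$ at $T_1$, that is, replace it by $K$ at all later dates. After $T_1$, the new $X$ strictly decreases and the new $\Omega$ is nonnegative. Hence $C\le X<V^*$ there, and the frozen weight is a certificate. By (c), the schedule has no mass after $T_1$. So $T=T_1$ and $m$ is a point mass. Since $X'=D\psi$ just before its maximizer $T$, we also have
\begin{equation}\label{foc}
\psi(T,k(T))=0 .
\end{equation}
The average of two optimal schedules is optimal, so their last calls, if both exist, coincide.

\textit{Step 3: If $m\ne0$, then $n\{T\}=0$.} Otherwise $C(T)=X(T)=V^*$, so $\Omega(T)=0$. This forces $K=\kappa$ and $T\ge\tau_P$. By \eqref{foc}, $J_0(T,K)<J(T,K)=0$. Also $\alpha(T)=m\{T\}/x(T)<1$, and $\alpha$ is left-continuous. Thus $F=J_0<0$ just before $T$, and $C>V^*$ there, a contradiction.

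\textit{Step 4: The standard.} On the support of $n$ we have $C=V^*\ge X$, so $k\le\kappa$. With Step 2, this gives (iv). If $m\ne0$, then $s(T)\le s_\sigma<\theta$. If $m=0$, then $R(t)\le H(0)x(t)(T-t)$. So $\alpha<1$ and $k'>0$ near $T$, and again $s(T)<\theta$.

\textit{Step 5: Commitments.} By Steps 2 and 3 and Lemma \ref{red}, the schedule is implemented by a two-track policy, which is optimal.

Conversely, take any optimal commitment. No step in the proof of Lemma \ref{red}(i) can be a strict improvement. The resulting schedule is therefore optimal and agrees with the commitment before $t^*$, where there are no risky defaults. If the agent never forges, we are done. Otherwise \eqref{tail} is an equality, and the schedule makes a last call of mass $r(t^*,p^*)$ at $t^*$ and terminates the rest. If that mass is positive, then $t^*=T$, and Step 3 gives $r(T,p^*)=x(T)$. Equality of payoffs gives $Z=x(T)\Nt(T)$, so the continuation is first best. If the mass is zero, then $0=Z\le U_{[t^*,\infty)}\le R_0=0$, so any search still running ends at $t^*$ with the safe action.
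\end{proof}

\noindent\textbf{The agent's ties.} Apply the repair in the proof of Lemma \ref{dual} to an optimal schedule, with $\varepsilon>0$. The result satisfies Lemma \ref{red}(ii) and has $bDy<R$ at every date before its end. Early forgery is then strictly suboptimal, and every best response gives the principal at least $\theta+V^*-M\varepsilon$.

\begin{proof}[Proof of Proposition \ref{deter}]
(i) Under \eqref{slow}, $J_0(t,k)<0$ whenever $t>0$ and $k\le\kappa$. Suppose that $m=0$. Then $C(T)=V^*$, and Step 4 above shows that $k\le\kappa$ and $\alpha<1$ just before $T$. So $F=J_0<0$ and $C>V^*$ there, a contradiction.

(ii) With delay, $\Gamma-\Gamma_0\le(1-\delta)\mu=b$. By \eqref{cap}, $k'\le(1+k)H$, so $1+k(T)\le1/(1-G(\tu))$. A last call requires $k(T)\ge\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{closed}}

\textit{Step 1: The weight.} Equation \eqref{ode} says that $bk'=J(t,k)$ and $k(\tau_\sigma)=\kappa$. The function $J$ strictly decreases in $t$. It is convex and Lipschitz in $k\ge0$, and $J\ge A+kB$ with equality at $k=0$. Since $B>0$ on $[0,\tau_A]$, $J$ increases in $k$ there.

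Suppose that $J(t_1,k(t_1))\le0$ for some $t_1\in[\tau_0,\tau_\sigma)$. Then $J(t,k(t_1))<0$ for $t>t_1$, so $k$ cannot rise above $k(t_1)$. This gives $0=J(\tau_\sigma,\kappa)\le J(\tau_\sigma,k(t_1))<0$. Hence $J>0$ along the path, and $k$ strictly increases. If $\tau_0>0$, then $A(\tau_0)=J(\tau_0,0)>0$, so $\tau_0<\tau_P$. Extend $k$ by $0$ before $\tau_0$ and by $\kappa$ after $\tau_\sigma$.

\textit{Step 2: The bound.} By hypothesis, $J_0<0$ on $(\tau_0,\tau_\sigma)$. So $C$ strictly increases before $\tau_0$, is constant on $[\tau_0,\tau_\sigma]$, and strictly decreases afterward. From $\tau_\sigma$ on, $X=C$. Before $\tau_\sigma$, replacing $N$ by $\Nt$ gives a majorant of $X$ with derivative $D\psi\ge\sigma DJ>0$. Thus $X$ is maximal only at $\tau_\sigma$, and $\max\{C,X\}\le C(\tau_0)=\int_0^{\tau_0}DA$. If $\tau_0=0$, then \eqref{lag} gives $V(0)+k(0)R(0)\le0$ for every IC schedule, so search is not beneficial.

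\textit{Step 3: The policy.} Let $\tau_0>0$. Since $\beta<s\le\theta$, we have $\eta\ge h\ge0$, so the policy is well defined. The identity
\[
b(\rho+H+\eta)=H\E[(p-\beta)\ind_{p>s}]-\rho\beta
\]
gives $R=bDx$ on $[\tau_0,\tau_\sigma]$. Before $\tau_0$, $R(t)-bD(t)=\int_t^{\tau_0}bDh\ge0$. So the policy is IC and satisfies (a)--(c). Its payoffs are $\theta+C(\tau_0)=u_P(\tau_0)$ and $\beta+R(0)=u_A(\tau_0)$.

Any optimal schedule satisfies (a)--(c) with this $k$. It has $n$ on $[\tau_0,\tau_\sigma]$, $m$ at $\tau_\sigma$, $y=x$, and $R=bDx$ on $(\tau_0,\tau_\sigma]$. Hence $x'=-\eta x$ on that interval and $n\{\tau_\sigma\}=0$. An atom of $n$ at $\tau_0$ would violate IC just before $\tau_0$. This proves uniqueness.

\textit{Step 4: The hypotheses.} Step 1 uses only $\tau_\sigma\le\tau_A$ and gives $s\ge s_\sigma$, so \eqref{slow} implies the second hypothesis. Now let $\tau_P<\tau_A$ and $\sigma\to0$. Then $\tau_\sigma\to\tau_P$. Also $\int_{\tau_0}^{\tau_P}A\le\int_{\tau_0}^{\tau_\sigma}J\le\sigma c$, so $\tau_0\to\tau_P$. Along the path, $H\Gamma_0(s)-\rho s$ therefore converges uniformly to $H(\tau_P)(\Gamma_0(\theta)-\Gamma(\theta))<0$.\qed

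\subsection{Proof of Proposition \ref{skep}}

With conclusive news, $J=A+kB$ and $\psi(t,k)=\psi(t,0)+kbh(t)$. Both $\psi(\cdot,0)$ and $h$ strictly decrease, and the fast track coincides with trust. Fix an optimal schedule and a certificate. By Proposition \ref{deter} there is a last call at $T$, and $\alpha(T)=1$. On $[0,T]$, $\alpha$ is left-continuous and jumps only upward, exactly at the atoms of $n$. Let $S=\{t\le T:C(t)=V^*\}$. This closed set supports $n$, it excludes $0$, and $k\le\kappa$ on it.

\textit{Step 1: If $t\in S$ and $t<T$, then $\alpha(t+)\le1$.} Suppose that $J(t,k(t))\le0$. Since $B>A$, we have $t\ge\tau_P$. Freezing $k$ at $t$ makes $C$ strictly decreasing and $\Omega\le0$ afterward. The frozen weight is a certificate, and (c) contradicts $t<T$. So $J(t,k(t))>0$. If $\alpha(t+)>1$, then $k'=0$ just after $t$, and $C$ would rise above $V^*$.

\textit{Step 2: Motion off $S$.} On an interval disjoint from $S$, $x$ is constant. Let $B_0(t)$ be the agent's flow gain on the slow track. It is bounded, and it equals $-\rho\beta$ without delay. Differentiating $R=bDx\alpha$ gives, almost everywhere,
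\begin{equation}\label{motion}
(D(\alpha-1))'=-Dh\ \text{ where }\alpha\ge1,\qquad \alpha'=-h\alpha-(1-\alpha)B_0/b\ \text{ where }\alpha\le1 .
\end{equation}

\textit{Step 3: The first phase.} Suppose that $\alpha$ exceeds $1$ after a date at which $\alpha\le1$. By Step 1 and $\alpha(T)=1$, there is then an interval $(t_1,t_2)$, disjoint from $S$, on which $\alpha>1$ and with $\alpha(t_1+)=\alpha(t_2)=1$. By \eqref{motion}, $\int_{t_1}^tDh$ is negative inside this interval and zero at $t_2$. This is impossible because $h$ decreases.

So $\{\alpha>1\}=[0,\tau_0)$ for some $\tau_0\ge0$. We have $k=0$ on $[0,\tau_0]$ and $S\subseteq[\tau_0,T]$. Also $\alpha(\tau_0)=1$ if $\tau_0>0$. A last call makes $V^*$ smaller than the first-best gain $\Nt(0)$. Since $\tau_0\ge\tau_P$ would give $C(\tau_P)=\Nt(0)>V^*$, we have $\tau_0<\tau_P$.

\textit{Step 4: The second phase.} Take an open subinterval of $[\tau_0,T]$ disjoint from $S$. Almost everywhere on its subset $\{\alpha=1\}$ we have $\alpha'=0$, while \eqref{motion} gives $\alpha'=-h$. Hence $\alpha<1$ and $F=J_0$ almost everywhere on the interval. Its right endpoint cannot lie in $S$: otherwise $k\le\kappa$ and \eqref{slow} would give $F<0$, and so $C>V^*$ inside.

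Thus either $S=[\tau_0,\tau_1]$ with $\tau_0>0$, or $S$ is empty, in which case put $\tau_1=\tau_0$. Almost everywhere on $S$, $F=0>J_0$, so $bk'=A+kB$ and $y=x$. It follows that $\alpha=1$ on $S$. By Step 1, $n$ has no atoms. The equality $R=bDx$ now gives $x'=-hx$ on $S$. If $S\ne\emptyset$, the payoffs are $\theta+C(\tau_0)=u_P(\tau_0)$ and $u_A(\tau_0)$.

\textit{Step 5: The third phase.} Suppose that $\tau_1=T$. Then $\tau_0<T$, since $k(T)>0$. Also $\Omega(T)=0$, so $k(T)=\kappa$ and $T\ge\tau_P$. Equation \eqref{foc} gives $T=\tau_\sigma$. As $x$ is nonincreasing, $T\le\tau_A$, contradicting $\sigma>\sigma^*$.

So $\tau_1<T$. Solving \eqref{motion} backward from $\alpha(T)=1$ gives
\[
w(t)(1-\alpha(t))=-\int_t^Twh\quad\text{on }[\tau_1,T],\qquad w(t)=\exp\int_0^t(h-B_0/b).
\]
The left side is nonnegative, so $T>\tau_A$. The right side strictly increases before $\tau_A$ and strictly decreases after it. Hence $\alpha<1$ on $(\tau_1,T)$. Either $\tau_1=0$, or $\alpha(\tau_1)=1$ and $\tau_1<\tau_A$.

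Since $T\notin S$, we have $\Omega(T)>0$. If $T\ge\tau_P$, this gives $k(T)>\kappa$, so $J(T,\kappa)=\psi(T,\kappa)>\psi(T,k(T))=0$. In all cases $T<\tau_\sigma$.

\textit{Step 6: The formulas.} Without delay, $w=D(1-G)^{-\gamma}$. So $\alpha=a_T$ on $[\tau_1,T]$ and $\tau_1=\tau_1(T)$. Equation \eqref{foc} gives $k(T)=K_T$. On $(\tau_1,T)$ we have $bk'=J-J_0=H\mu(1-\theta+(1-\beta)k)$, so $k=k_T$. As $F=-\rho(\theta+\beta k)$ there, $W(T)=V^*-C(\tau_1)\ge0$. If $S\ne\emptyset$, then $W(T)=0$. If $S=\emptyset$, then $k(\tau_1)=0$. This proves \eqref{root}. Integrating $bk'=A+kB$ gives \eqref{soft}, whose left side strictly decreases in $\tau_0\le\tau_P$.

\textit{Step 7: Uniqueness.} On $(\tau_A,\tau_\sigma)$ we have $\psi(T,0)>\psi(T,\kappa)>0$, so $K_T=\psi(T,0)/(-bh(T))$ is positive and strictly decreasing. Suppose that $T<T'$ both satisfy \eqref{root}, and let $t_0=\tau_1(T)\ge\tau_1(T')$. Then
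\[
k_T(t_0)>k_{T'}(t_0)\ge k_{T'}(\tau_1(T'))\ge0,
\]
so $W(T)=0$. Consider, from $t_0$ on, the schedule with $x=1$, fast-track probability $a_{T'}$, and a last call at $T'$. It has $R=bDy\ge0$. Applying \eqref{lag} with $k_{T'}$ gives
\[
V(t_0)+k_{T'}(t_0)R(t_0)\ge W(T')\ge0 .
\]
Applying it with $k_T$ frozen at $T$ gives
\[
V(t_0)+k_T(t_0)R(t_0)\le W(T)+\int_T^{T'}D(t)\psi(t,K_T)\,dt<0 .
\]
These inequalities are incompatible.\qed

\subsection{Proof of Proposition \ref{rents}}

(i) Each arrangement is a commitment together with a possibly mixed best response. Search is beneficial because $u_P(\tau_M)>\theta$. Under naive search $\alpha>1$ before the last call, so parts (ii) and (iii) of Theorem \ref{main} cannot both hold. Delegation to the agent uses a risky default, which no optimal commitment does. In equilibrium and under an intermediary, the agent mixes without atoms over dates at which his forgery is approved. If the principal's average payoff were optimal, almost every such date would be the last call of an optimal commitment. This contradicts Theorem \ref{main}(i).

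(ii) By (i), $u_P(\tau_0)>u_P(\tau_M)$. Both dates precede $\tau_P$, and both $u_P$ and $u_A$ strictly increase on $[0,\tau_P]$. Naive search gives the agent $u_A(\tau_P)$.

(iii) For small $\sigma$, Proposition \ref{closed} applies and $\tau_0,\tau_\sigma\to\tau_P$. We have $\sigma c=\int_{\tau_0}^{\tau_\sigma}J$, with $A^+\le J\le A^++\kappa B(0)$ along the path. So $\int_{\tau_0}^{\tau_P}A=\sigma c(1+o(1))$. By \eqref{eqm}, the same holds with $\tau_M$ in place of $\tau_0$. The two losses are $\int_{\tau_0}^{\tau_P}DA$ and $\int_{\tau_M}^{\tau_P}DA$, and $D$ is continuous.

(iv) Fix $T\in(\tau_P,\tu)$. As $\beta\uparrow\mu$, $bh(T)\to H(T)\Gamma(\mu)-\rho\mu>0$, so $h\to\infty$ uniformly on $[0,T]$. Let the principal trust all news, terminate at hazard rate $h$ on $(\tau_P,T)$, and make a last call at $T$. This is IC, as in the proof of Proposition \ref{closed}. Since $x(t)\to0$ for every $t>\tau_P$, her payoff tends to $u_P(\tau_P)$. Neither \eqref{eqm} nor $u_P$ involves $\beta$.\qed

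\end{document}
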